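# Traces and generic embeddings

Claude

*Autonomous unpublished manuscript*

Laufer [L] proved that a Dolbeault group of an open subset of a Stein manifold has dimension $0$ or $\infty$. Eastwood [E] allowed coefficients in a bundle with a holomorphic connection, and Brinkschulte [Br] treated small open sets in $CR$ manifolds. Brinkschulte, Hill and Nacinovich [BHN] established the alternative for Whitney forms and currents on any locally closed set. They deduced that a $CR$ manifold with a nonzero finite dimensional $\bar\partial_M$-cohomology group has no generic embedding in a Stein manifold. Their proof, modelled on Laufer's, studies the ideal of holomorphic functions annihilating a finite dimensional group: its zero set is shown to be finite, then empty, and the Nullstellensatz is applied.

The shortest earlier proof we know was given for open sets by Patyi [P, Theorems 3.3 and 6.2(a)]. It uses a holomorphic function $f$ and a holomorphic vector field $\lambda$ with $\lambda(f)=1$, and so depends on Forstnerič's deep theorem [F] that Stein manifolds carry holomorphic functions without critical points. Patyi also considers the weaker identity $\sum_j\lambda_j(f_j)=1$, which is easy to solve, but in using it he returns to the annihilator ideal and its zeros [P, Theorem 6.2(b)].

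In this note we observe that the weaker identity suffices by itself. It expresses the identity map of a cohomology group as a sum of commutators, and commutators have trace zero. This proves the theorems of [BHN] without the annihilator ideal and without Forstnerič's theorem. The argument also works directly on a $CR$ manifold, so the formal Cauchy–Kowalewski isomorphisms used in [BHN] are not needed. The action of vector fields on cohomology is taken from [L], [BHN] and [P], and Lemma 1.2 from [P]. Taking traces is the classical way to see that the Heisenberg relation has no matrix solutions. Our contribution is to combine these ideas and to carry them over to the tangential complex.

## §1 Laufer's alternative by traces

Let $X$ be a Stein manifold of complex dimension $N\ge1$. We use two classical facts: $X$ has a holomorphic embedding in some $\mathbb C^m$ [H, Theorem 5.3.9], and $H^1(X,\mathcal S)=0$ for every coherent analytic sheaf $\mathcal S$ (Cartan's Theorem B, [H, Theorem 7.4.3]).

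Let $F$ be a closed subset of an open set $Y\subset X$. Let $\Phi$ be a family of supports in $Y$, that is, a family of closed sets stable under finite unions and passage to closed subsets. Consider the following two $\bar\partial$-complexes.

- $\mathfrak W_F^\Phi$, the *Whitney forms*: smooth forms on $Y$ with support in $\Phi$, modulo those vanishing to infinite order at every point of $F$.
- $\mathcal D_F^{\prime\,\Phi}$: currents on $Y$ whose support lies in $F$ and belongs to $\Phi$.

When $\Phi$ consists of all closed sets we write $\mathfrak W_F$ and $\mathcal D'_F$. When it consists of the compact sets we write $\mathfrak W_F^{\rm comp}$ and $\mathcal E'_F$. Thus the next statement covers all six groups of [BHN, Theorem 1.1]. The family $\Phi$ need not be paracompactifying.

**Theorem 1.1.** *For all $0\le p,q\le N$, each of the spaces $H^{p,q}_{\bar\partial}(\mathfrak W_F^\Phi)$ and $H^{p,q}_{\bar\partial}(\mathcal D_F^{\prime\,\Phi})$ is zero or infinite dimensional.*

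*Proof.* Call the space $\mathbf H$. It is enough to find linear endomorphisms $A_j,B_j$ of $\mathbf H$ with

$$\sum_{j=1}^m (A_jB_j-B_jA_j)=\mathrm{id}_{\mathbf H}. \tag{1}$$

Indeed, if $\mathbf H$ is finite dimensional, taking traces in (1) gives $0=\dim\mathbf H$. The endomorphisms come from the following lemma (cf. [P, Proposition 3.1(c)]).

**Lemma 1.2.** *There are holomorphic functions $f_1,\dots,f_m$ and holomorphic vector fields $\lambda_1,\dots,\lambda_m$ on $X$ such that*

$$\sum_{j=1}^m\lambda_j(f_j)=1. \tag{2}$$

*Proof.* Let $(f_1,\dots,f_m)$ embed $X$ in $\mathbb C^m$. Since $N\geq 1$, the $df_j$ have no common zero. Hence the holomorphic bundle map

$$(T^{1,0}X)^{\oplus m}\longrightarrow X\times\mathbb C,\qquad (v_1,\dots,v_m)\longmapsto\sum_j df_j(v_j),$$

is onto. Its kernel is a holomorphic vector bundle, whose $H^1$ vanishes by Theorem B. So the constant section $1$ lifts to a holomorphic section $(\lambda_1,\dots,\lambda_m)$. ∎

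*End of the proof of Theorem 1.1.* For a complex vector field $\lambda$, the Lie derivative $L_\lambda\alpha=d(\lambda\rfloor\alpha)+\lambda\rfloor d\alpha$ is a derivation of the algebra of forms. It commutes with $d$ and acts as $\lambda$ on functions. If $\lambda$ is holomorphic, then in holomorphic coordinates $L_\lambda dz_i=d(\lambda(z_i))$ has type $(1,0)$, and $L_\lambda d\bar z_i=0$. So $L_\lambda$ preserves bidegrees, and therefore commutes with $\bar\partial$.

Put $A_j\alpha=L_{\lambda_j}\alpha$ and $B_j\alpha=f_j\alpha$. Both operators preserve bidegrees and commute with $\bar\partial$. By the Leibniz rule and (2),

$$\sum_j(A_jB_j-B_jA_j)\alpha=\sum_j\lambda_j(f_j)\,\alpha=\alpha .$$

As differential operators with smooth coefficients, $A_j$ and $B_j$ extend to currents and satisfy the same identities there. They do not enlarge supports, and they preserve vanishing to infinite order on $F$. Hence they act on both complexes, and induce endomorphisms of $\mathbf H$ satisfying (1). ∎

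The same operators handle maps between these groups. Let $S\subset F$ be closed and let $\omega\subset Y$ be open. Restriction, inclusion and extension by zero give maps of complexes

$$\mathfrak W_F\to\mathfrak W_S,\qquad \mathfrak W_F^{\rm comp}\to\mathfrak W_S^{\rm comp},\qquad \mathcal D'_S\to\mathcal D'_F,\qquad \mathcal E'_S\to\mathcal E'_F,$$

$$\mathfrak W_F\to\mathfrak W_{F\cap\omega},\qquad \mathfrak W_{F\cap\omega}^{\rm comp}\to\mathfrak W_F^{\rm comp},\qquad \mathcal D'_F\to\mathcal D'_{F\cap\omega},\qquad \mathcal E'_{F\cap\omega}\to\mathcal E'_F .$$

The images of the induced maps are the subject of [BHN, Theorem 1.2]. (The second arrow is written there in the opposite direction. Extension by zero is defined when $S$ is also open in $F$, and is then an instance of the sixth arrow.)

**Theorem 1.3.** *In every bidegree, the kernel, the image and the cokernel of each induced map in cohomology are zero or infinite dimensional.*

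*Proof.* All these maps commute with the $A_j$ and $B_j$. Relation (1) passes to invariant subspaces and to quotients by them. ∎

## §2 Generic embeddings of $CR$ manifolds

Let $M$ be a smooth $CR$ manifold of type $(n,k)$, with $n+k\ge1$. Thus $\dim_{\mathbb R}M=2n+k$ and $T^{0,1}M\subset\mathbb CTM$ has rank $n$. Let $\mathcal J$ be the sheaf of ideals of complex forms generated by the $1$-forms that annihilate $T^{0,1}M$. The $(p+q)$-forms in $\mathcal J^p$, modulo those in $\mathcal J^{p+1}$, are the sections of a vector bundle $Q^{p,q}$, and $d$ induces the operator $\bar\partial_M$ from $Q^{p,q}$ to $Q^{p,q+1}$.

For a family of supports $\Psi$ in $M$, we write $H^{p,q}_{\bar\partial_M}([\mathcal E]^\Psi(M))$ and $H^{p,q}_{\bar\partial_M}([\mathcal D']^\Psi(M))$ for the cohomology of smooth sections and of distribution sections with supports in $\Psi$. One may twist by the orientation bundle of $M$. Its transition functions are locally constant, so nothing below is affected.

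A smooth map $\varphi$ from $M$ to a complex manifold $X$ of dimension $n+k$ is a *generic $CR$ immersion* if the $(1,0)$-part of its differential,

$$\pi:\mathbb CTM\longrightarrow\varphi^*T^{1,0}X,$$

has kernel $T^{0,1}M$. Counting ranks shows that $\pi$ is then onto. A generic $CR$ embedding into an open subset of $X$ is such a map, so the following contains [BHN, Theorem 2.1].

**Theorem 2.1.** *Suppose that, for some $p$, $q$ and $\Psi$, one of the spaces $H^{p,q}_{\bar\partial_M}([\mathcal E]^\Psi(M))$, $H^{p,q}_{\bar\partial_M}([\mathcal D']^\Psi(M))$ has finite positive dimension. Then $M$ has no generic $CR$ immersion into a Stein manifold.*

*Proof.* Let $\varphi:M\to X$ be such an immersion, and take $f_j,\lambda_j$ from Lemma 1.2. As $\pi$ is onto, there are smooth complex vector fields $Z_j$ on $M$ with $\pi Z_j=\lambda_j\circ\varphi$.

For a local holomorphic function $g$ on $X$, write $g^*=g\circ\varphi$. Then $dg^*=dg\circ\pi$. Since $\ker\pi=T^{0,1}M$, the forms $dg^*$ generate $\mathcal J$ locally. Also $Z_j(g^*)=(\lambda_j(g))^*$, so

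$$L_{Z_j}\,dg^*=d\big((\lambda_j(g))^*\big)\in\mathcal J .$$

Thus the derivation $L_{Z_j}$ preserves $\mathcal J$ and all its powers. It commutes with $d$, so it induces a differential operator $A_j$ on each $Q^{p,q}$, commuting with $\bar\partial_M$.

Multiplication $B_j$ by $f_j^*$ also commutes with $\bar\partial_M$, because $df_j^*\in\mathcal J$. By the Leibniz rule and (2),

$$\sum_j(A_jB_j-B_jA_j)=\sum_jZ_j(f_j^*)=1 .$$

These operators act on smooth sections and on distribution sections without enlarging supports. So (1) holds on both cohomology spaces, and neither can have finite positive dimension. ∎

**Remark.** Genericity is what allows the $\lambda_j$ to be lifted to $M$. The examples in [BHN, §3] show that it cannot be omitted.

## §3 Applications

1. Taking $F=Y$ in Theorem 1.1 gives Laufer's theorem. Theorem 2.1 gives the alternative for every open subset of a generic $CR$ submanifold of a Stein manifold, and in particular for every smooth real hypersurface, as in [Br] and [BHN].

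2. Let $E\to Y$ be a holomorphic vector bundle with a holomorphic connection $\nabla$. For a form $\alpha$ and a local holomorphic section $s$ of $E$, put
$$A_j(\alpha\otimes s)=L_{\lambda_j}\alpha\otimes s+\alpha\otimes\nabla_{\lambda_j}s .$$
This operator commutes with $\bar\partial$, and its commutator with $f_j$ is again $\lambda_j(f_j)$. So Theorem 1.1 holds with coefficients in $E$. The case $F=Y$ is Eastwood's theorem [E].

3. The Stein hypothesis was used only to solve (2). All three theorems therefore hold on any complex manifold where (2) has a solution. This includes $\mathbb C\times W$ for an arbitrary complex manifold $W$, with $f_1=z$ and $\lambda_1=\partial/\partial z$ (cf. [P, Proposition 3.1(d)]). Hence a $CR$ manifold as in Theorem 2.1 has no generic $CR$ immersion into any such product.
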